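\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}{\longrightarrow}
\newcommand{\Mat}{\operatorname{Mat}_2}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of R.~Casals and E.~Murphy that counting binary sequences on a cubic planar graph defines a dg-algebra, whose isomorphism type is independent of the auxiliary choices. The differential is written as the value of a crossed homomorphism on one side of a punctured square. No classification of moves is needed, and the isomorphisms are given by closed formulas.
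\end{abstract}

\title{Binary sequences and crossed homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This article gives a short proof of the main theorem of \cite{CM}, the existence and invariance of the dg-algebra of a cubic planar graph. The method comes from combinatorial group theory \cite{Fox,Wh}. The dg-algebra is modelled on the contact homology of the Legendrian surfaces of \cite{TZ}, and its augmentations count colorings of the dual graph \cite[Appendix A]{CM}, see also \cite{RS}. Neither fact is used here.

Let $G$ be a connected cubic graph drawn in a square, with edges $E$ and bounded faces $F$. For a field $\F$, set
$$\La_G=\F[e^{\pm1}:e\in E],\qquad \wt\A_G=\La_G\langle x,y,z,f:f\in F\rangle.$$
Casals and Murphy define an operator $\wt\dd_\Gamma$ on this free algebra by means of a decoration $\Gamma$, called a garden. Its main ingredient is a family of disjoint paths, called tines, one through a marked point in each face. Their result reads as follows.

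\begin{thm}[{\cite[Theorem 1.1]{CM}}]\label{thm:main}
For every garden $\Gamma$, the pair $(\wt\A_G,\wt\dd_\Gamma)$ is a dg-algebra. Any two gardens on $G$ give isomorphic dg-algebras.
\end{thm}

The original proof has two separate parts. For invariance, two families of tines are connected by five kinds of moves \cite[Lemma 3.2]{CM}, and each move is analyzed, with signs checked in an appendix of tables. The identity $\wt\dd_\Gamma^2=0$ comes from an involution, built in five cases by sweeping a foliation across the square. K.~Sackel \cite{Sa} obtains Theorem \ref{thm:main} as a corollary of a stronger result, with non-commutative coefficients and functorial isomorphisms, which we do not reprove. His approach describes a transitive group action on homotopy classes of gardens and attaches isomorphisms to the group elements.

Here both parts come from one formula. The weights of binary sequences define a representation $\rho$ of the fundamental group of the square minus the marked points. For a loop $m$ around the marked point of $f$, the matrix $\rho(m)-I$ is a multiple of the differential of $f$, so it has an evident primitive. These primitives extend to a crossed homomorphism $D$ with $\dd D=\rho-I$. If $\ell$ is the left side of the square and $\Delta_\Gamma$ is the matrix containing $\wt\dd_\Gamma x,\wt\dd_\Gamma y,\wt\dd_\Gamma z$, then for one fixed $D$ and all choices of tines
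$$\Delta_\Gamma=-D(\ell)+\text{a boundary}.$$
Hence the tines only matter up to a change of generators, as we show in Section \ref{sec:invar}. Moreover $\dd\Delta_\Gamma=I-\rho(\ell)$ is strictly upper triangular, which gives $\wt\dd_\Gamma^2=0$ in Section \ref{sec:dsquared}. The only local computation is one product of $2\times2$ matrices. The definitions are recalled in Section \ref{sec:def}, and Section \ref{sec:comp} compares our formulas with those of \cite{CM}.\\

{\bf Attributions}: We claim no novelty for recording binary sequences in matrices, cf.~\cite{Sa}, nor for the telescoping sum \eqref{eq:tele}, which is an algebraic form of the sweep in \cite[Section 4]{CM}. Lemma \ref{lem:flat} is the matrix form of Moves I--III of \cite{CM}, and such matrix products are familiar from \cite{FG,GMN}. The two parts of Lemma \ref{lem:crossed} are versions of Fox's fundamental formula \cite{Fox} and of the Peiffer identity for crossed modules \cite{Wh}. The contribution of this article is to use them to compare two arbitrary gardens directly. All of these statements are proved below.\hfill$\Box$

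\section{The matrices of binary sequences}\label{sec:def}

We begin with the definitions of \cite[Section 2]{CM}. Fix a connected cubic graph $G$ embedded in the interior of $Q=[-1,1]^2$, with vertices $V$, edges $E$ and bounded faces $F$. Connectedness is implicit in the counts $|V|=2g+2$, $|F|=g+2$ of \cite{CM}. Loops, multiple edges and bridges are allowed. A {\bf corner} is one of the three sectors at a vertex.

\begin{definition}
A {\bf garden} $\Gamma$ on $G$ consists of the following data.
\begin{itemize}
\item[-] An {\bf orientation} of each edge.
\item[-] A {\bf center} $c_f$ in the interior of each face $f\in F$.
\item[-] A {\bf web}: for each corner $\kappa$, an embedded oriented arc $\tau_\kappa$, its {\bf thread}, which runs inside the face containing $\kappa$ and ends at the vertex of $\kappa$, arriving through $\kappa$. It starts at $c_f$ if that face is $f\in F$, and on the left side of $Q$ if it is the exterior face. Threads have disjoint interiors.
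\item[-] A {\bf rake}: disjoint embedded paths $\gamma_f$, $f\in F$, the {\bf tines}, from the bottom to the top of $Q$, such that $\gamma_f$ passes through $c_f$ and avoids $V$.
\end{itemize}
All curves are smooth and in general position. In particular, tines cross edges and threads transversely and finitely often, tines and threads meet the boundary of $Q$ only at endpoints, and threads avoid its top and bottom.\hfill$\Box$
\end{definition}

Edges and threads are called {\bf walls}. A crossing of a path with a wall has sign $\sigma=1$ if the wall points to the right of the path, and $\sigma=-1$ otherwise. A half-edge of $e$ at a vertex has {\bf label} $e$ if it points toward the vertex, and $-e$ if it points away. If a corner $\kappa$ lies between half-edges with labels $a,b$, and the third label is $c$, we put
$$H_\kappa=ab/c\in\La_G.$$
This is the weight $(-1)^{r_v}e_ne_me_k^{-1}$ of \cite{CM}.

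\begin{definition}\label{def:binary}
A {\bf binary sequence} along $\gamma_f$ is a function with values in $\{0,1\}$ which may change only at crossings and at $c_f$, according to these rules.
\begin{itemize}
\item[-] At an edge $e$ it must switch, with factor $\sigma e$ for $0\to1$ and $-\sigma e^{-1}$ for $1\to0$.
\item[-] At a thread $\tau_\kappa$ it stays constant, with factor $1$, or switches $0\to1$, with factor $\sigma H_\kappa$.
\item[-] At $c_f$ it must switch $0\to1$, with factor $1$.
\end{itemize}
Its {\bf weight} is the product of these factors. Let $M_f$ be the matrix, indexed by $\{0,1\}$, whose $(i,j)$ entry is the sum of the weights of the sequences with initial value $i$ and final value $j$.\hfill$\Box$
\end{definition}

The algebra $\wt\A_G$ is graded by $|e|=0$, $|f|=1$ and $|x|=|y|=|z|=2$, and $\La_G$ is central.

\begin{definition}
Put $\Delta_\Gamma=\sum_{f\in F}M_f\,f$. The operator $\wt\dd_\Gamma$ is the $\La_G$--linear map of degree $-1$ which satisfies the graded Leibniz rule and
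$$\wt\dd_\Gamma f=\sum_{\kappa\text{ in }f}H_\kappa,\qquad \wt\dd_\Gamma x=(\Delta_\Gamma)_{11},\qquad \wt\dd_\Gamma y=(\Delta_\Gamma)_{10},\qquad \wt\dd_\Gamma z=(\Delta_\Gamma)_{00}.$$
The entry $(\Delta_\Gamma)_{01}$ is not used.\hfill$\Box$
\end{definition}

The precise form of Theorem \ref{thm:main}, which contains \cite[Theorem 2.7]{CM}, is the following.

\begin{thm}\label{thm:precise}
Every garden $\Gamma$ on $G$ satisfies $\wt\dd_\Gamma^2=0$. For any two gardens $\Gamma,\Gamma'$ there is a graded $\F$--algebra automorphism $\p$ of $\wt\A_G$ with $\p\circ\wt\dd_\Gamma=\wt\dd_{\Gamma'}\circ\p$. It fixes the faces, and it fixes $\La_G$ if the two orientations agree.
\end{thm}

The rules in Definition \ref{def:binary} are the entries of the matrices $J(\sigma e)$, $U(\sigma H_\kappa)$ and $N$, where
$$J(a)=\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix},\qquad U(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
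Thus $M_f$ is the product of these matrices, from left to right, in the order in which they occur along $\gamma_f$. Note that
\begin{equation}\label{eq:basic}
J(a)J(-a)=I,\qquad U(h)U(k)=U(h+k),\qquad U(h)N=NU(h)=N.
\end{equation}
For a path $\gamma$ in general position which avoids the vertices and centers, let $\rho(\gamma)\in\operatorname{SL}_2(\La_G)$ be the same ordered product over its crossings. Paths are also concatenated from left to right, so $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$.

Finally, let $T=\La_G\langle f:f\in F\rangle\subseteq\wt\A_G$, with graded pieces $T_k$. The restriction $\dd$ of $\wt\dd_\Gamma$ to $T$ depends only on the orientation. We apply $\dd$ to matrices entrywise, so that $\dd(AB)=(\dd A)B-A(\dd B)$ for $A,B\in\Mat(T_1)$.

\section{Independence of the garden}\label{sec:invar}

This section proves the second assertion of Theorem \ref{thm:precise}. By the Leibniz rule, the relation $\p\circ\wt\dd_\Gamma=\wt\dd_{\Gamma'}\circ\p$ only has to be checked on generators. The main step concerns the rake.

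\begin{prop}\label{prop:rake}
If $\Gamma$ and $\Gamma'$ differ only in their rakes, then $\Delta_{\Gamma'}=\Delta_\Gamma+\dd K$ for some $K\in\Mat(T_2)$. Consequently, the automorphism which fixes $T$ and sends
$$x\longmapsto x-K_{11},\qquad y\longmapsto y-K_{10},\qquad z\longmapsto z-K_{00}$$
satisfies $\p\circ\wt\dd_\Gamma=\wt\dd_{\Gamma'}\circ\p$.
\end{prop}

The proof uses two lemmas. Let $Q^\circ$ be the square with the centers removed.

\begin{lemma}\label{lem:flat}
The matrix $\rho(\gamma)$ depends only on the homotopy class of $\gamma$ in $Q^\circ$ relative to its endpoints.
\end{lemma}

\begin{proof}
A generic homotopy changes the list of crossings by inserting or deleting either two consecutive opposite crossings with a wall, or a small loop around a vertex. The first change has no effect, by \eqref{eq:basic}. Around a vertex whose labels are $a,b,c$ in clockwise order, the clockwise loop contributes
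$$\big[J(a)\,U(ab/c)\,J(b)\big]\big[U(bc/a)\,J(c)\,U(ca/b)\big]
=\begin{pmatrix}-a/b&0\\1/c&-b/a\end{pmatrix}\begin{pmatrix}-b/a&0\\-1/c&-a/b\end{pmatrix}=I.\qedhere$$
\end{proof}

The union of the bottom, right and top sides of $Q$ is contractible and meets no wall. We use it as the base point of $\pi=\pi_1(Q^\circ)$, and obtain a homomorphism $\rho:\pi\lr\operatorname{SL}_2(\La_G)$. Let $\ell\in\pi$ be the class of a path running upward just inside the left side of $Q$.

Let $\mu_f$ be a small counterclockwise circle around $c_f$, with a base point off the threads. It crosses each thread of $f$ once, positively, so
\begin{equation}\label{eq:mu}
\rho(\mu_f)=I+N\,\dd f.
\end{equation}
Given a rake, let $\alpha_f$ follow $\gamma_f$ from the bottom to this circle, and then follow the circle to its base point. Let $\beta_f$ continue along the circle and then along $\gamma_f$ to the top, in such a way that $\alpha_f\beta_f$ is homotopic to the tine pushed to the left of $c_f$. Threads crossed next to the center are absorbed by $N$, by \eqref{eq:basic}, and so
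\begin{equation}\label{eq:M}
M_f=\rho(\alpha_f)\,N\,\rho(\beta_f).
\end{equation}
Define $m_f=\alpha_f\mu_f\alpha_f^{-1}$ and $\ell_f=\alpha_f\beta_f$ in $\pi$. The lower halves of the tines are disjoint arcs from the base to the punctures, so the $m_f$ are a free basis of $\pi$.

The class $m_f\ell_f$ is the tine pushed to the right of $c_f$. The tines cut $Q$ into strips with no center in their interiors. Hence, if we number the faces $1,\ldots,n$ by the order of their tines from left to right,
\begin{equation}\label{eq:strips}
\ell_1=\ell,\qquad m_j\ell_j=\ell_{j+1}\quad(1\leq j<n),\qquad m_n\ell_n=1.
\end{equation}

\begin{lemma}\label{lem:crossed}
Fix a rake. There is a map $D:\pi\lr\Mat(T_1)$ such that
\begin{equation}\label{eq:crossed}
D(m_f)=\rho(\alpha_f)N\rho(\alpha_f)^{-1}f,\qquad D(\xi\eta)=D(\xi)\rho(\eta)+D(\eta)
\end{equation}
for all $f\in F$ and $\xi,\eta\in\pi$. It satisfies
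\begin{itemize}
\item[(a)] $\dd D(\xi)=\rho(\xi)-I$,
\item[(b)] $\rho(\xi)D(\eta)-D(\xi\eta\xi^{-1})\rho(\xi)=\dd\big(D(\xi)D(\eta)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The product rule in \eqref{eq:crossed}, which defines a {\bf crossed homomorphism}, says that
$$\xi\longmapsto\begin{pmatrix}\rho(\xi)&0\\D(\xi)&I\end{pmatrix}$$
is a homomorphism. These block matrices are invertible, so $D$ can be prescribed arbitrarily on a free basis, and is determined by its values there. Both sides of (a) obey the same product rule, and they agree on each $m_f$ by \eqref{eq:mu}. This proves (a).

For (b), put $\zeta=\xi\eta\xi^{-1}$. Applying $D$ to $\zeta\xi=\xi\eta$ gives $D(\zeta)\rho(\xi)=D(\xi)\rho(\eta)+D(\eta)-D(\xi)$. Therefore, by (a),
$$\dd\big(D(\xi)D(\eta)\big)=(\rho(\xi)-I)D(\eta)-D(\xi)(\rho(\eta)-I)=\rho(\xi)D(\eta)-D(\zeta)\rho(\xi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rake}:]
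Construct $D$ from the rake of $\Gamma$. The product rule gives $D(1)=0$ and $D(m_f)\rho(\ell_f)=D(m_f\ell_f)-D(\ell_f)$, so by \eqref{eq:strips} the following sum telescopes:
\begin{equation}\label{eq:tele}
\sum_{f\in F}D(m_f)\rho(\ell_f)=-D(\ell).
\end{equation}
By \eqref{eq:M} its terms are the matrices $M_f\,f$, and thus
\begin{equation}\label{eq:main}
\Delta_\Gamma=-D(\ell).
\end{equation}

Mark the objects associated with $\Gamma'$ by primes, using the same circles $\mu_f$, small enough for both rakes. We keep the same map $D$. Since \eqref{eq:tele} used only the product rule and \eqref{eq:strips}, it also holds for $m'_f$ and $\ell'_f$. Put $\xi_f=\alpha'_f\alpha_f^{-1}\in\pi$. Then
$$m'_f=\xi_fm_f\xi_f^{-1},\qquad \rho(\xi_f)D(m_f)\rho(\xi_f^{-1}\ell'_f)=\rho(\alpha'_f)N\rho(\beta'_f)\,f=M'_f\,f.$$
Apply Lemma \ref{lem:crossed}(b) to $\xi_f$ and $m_f$, and multiply on the right by $\rho(\xi_f^{-1}\ell'_f)$:
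\begin{equation}\label{eq:K}
M'_f\,f-D(m'_f)\rho(\ell'_f)=\dd K_f,\qquad\text{where}\quad K_f=D(\xi_f)D(m_f)\rho(\xi_f^{-1}\ell'_f).
\end{equation}
Summing over $f$ gives $\Delta_{\Gamma'}+D(\ell)=\dd K$ with $K=\sum_fK_f$. By \eqref{eq:main}, this is the first claim. It follows that $\wt\dd_{\Gamma'}\p(x)=(\Delta_{\Gamma'}-\dd K)_{11}=\p(\wt\dd_\Gamma x)$, and likewise for $y$ and $z$. The inverse of $\p$ is obtained by replacing $K$ with $-K$.
\end{proof}

Next we change the web, treating interior and exterior threads together.

\begin{prop}\label{prop:web}
If $\Gamma$ and $\Gamma'$ differ only in their webs, then $\Delta_{\Gamma'}=U(h)\Delta_\Gamma U(-h)$ for some $h\in\La_G$. Consequently, the automorphism which fixes $T$ and $y$ and sends
$$x\longmapsto x+hy,\qquad z\longmapsto z-hy$$
satisfies $\p\circ\wt\dd_\Gamma=\wt\dd_{\Gamma'}\circ\p$.
\end{prop}

\begin{proof}
For each corner $\kappa$ consider the closed curve $\tau'_\kappa-\tau_\kappa$, completed along the left side of $Q$ if $\kappa$ is exterior, and let $w_\kappa$ be its winding number function. This function vanishes on the top and bottom of $Q$. The curve meets $G$ only at the vertex of $\kappa$, where the three half-edges can be joined to each other through the other two corners. As $G$ is connected, $w_\kappa$ has a constant value $k_\kappa$ on $G\setminus V$. Put $h=\sum_\kappa k_\kappa H_\kappa$.

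Cut a tine at its crossings with $G$. The piece containing the center contributes $N$ for either web, by \eqref{eq:basic}. Any other piece $s$, running from $p$ to $q$, contributes $U\big(\sum_\kappa(s\cdot\tau_\kappa)H_\kappa\big)$, where $s\cdot\tau_\kappa$ is the signed number of crossings. Since
$$s\cdot\tau'_\kappa-s\cdot\tau_\kappa=w_\kappa(q)-w_\kappa(p),$$
changing the web multiplies the contribution of the first piece by $U(h)$ and that of the last by $U(-h)$, and preserves the others. Hence $M'_f=U(h)M_fU(-h)$ for every $f$. In entries,
$$\wt\dd_{\Gamma'}x=\wt\dd_\Gamma(x-hy),\qquad \wt\dd_{\Gamma'}y=\wt\dd_\Gamma y,\qquad \wt\dd_{\Gamma'}z=\wt\dd_\Gamma(z+hy),$$
which gives the second claim.
\end{proof}

The two propositions now give the invariance statement.

\begin{thm}\label{thm:invar}
For any two gardens $\Gamma,\Gamma'$ there is an automorphism $\p$ as in Theorem \ref{thm:precise}.
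\end{thm}

\begin{proof}
Reversing an edge $e$ negates the labels of its half-edges and the signs of its crossings. The effect on all weights is the substitution $e\mapsto-e$, which is therefore an isomorphism of the required kind. So we may assume that the orientations agree. An isotopy supported in the interiors of the bounded faces moves the centers of $\Gamma'$ to those of $\Gamma$, and carrying $\Gamma'$ along does not change $\wt\dd_{\Gamma'}$. So we may assume that the centers agree.

Perturb the rake of $\Gamma$ to a rake $R$ in general position with respect to both webs. Proposition \ref{prop:rake} replaces the rake of $\Gamma$ by $R$, Proposition \ref{prop:web} replaces the web by that of $\Gamma'$, and Proposition \ref{prop:rake} replaces $R$ by the rake of $\Gamma'$.
\end{proof}

\section{Proof of $\wt\dd^2=0$}\label{sec:dsquared}

The remaining assertion of Theorem \ref{thm:precise} is a consequence of formula \eqref{eq:main}.

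\begin{thm}
Every garden $\Gamma$ satisfies $\wt\dd_\Gamma^2=0$.
\end{thm}

\begin{proof}
The square of an odd derivation is a derivation, and $\wt\dd_\Gamma^2$ vanishes on $\La_G$ and on the faces for degree reasons. By \eqref{eq:main} and Lemma \ref{lem:crossed}(a),
$$\dd\Delta_\Gamma=I-\rho(\ell).$$
The path $\ell$ crosses no edge, so $\rho(\ell)=U(u)$ for some $u\in\La_G$. Thus the entries $(1,1)$, $(1,0)$ and $(0,0)$ of $\dd\Delta_\Gamma$ vanish, and these are $\wt\dd_\Gamma^2x$, $\wt\dd_\Gamma^2y$ and $\wt\dd_\Gamma^2z$.
\end{proof}

Together with Theorem \ref{thm:invar}, this proves Theorem \ref{thm:precise}, and hence Theorem \ref{thm:main}.

\section{Computations}\label{sec:comp}

The following two examples are not needed for the proof.

\subsection{The tetrahedron} For the graph $G_2$ and the garden in \cite[Section 5.1]{CM}, the first tine gives
\begin{align*}
M_{f_1}&=U(e_4e_6/e_5)\,J(e_6)\,U(e_2e_6/e_1)\,J(e_2)\,N\,J(e_1)\,U(e_1e_4/e_3)\\
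&=\begin{pmatrix}e_4e_6/(e_1e_5)-e_6/e_2\\1/e_1\end{pmatrix}\begin{pmatrix}-1/e_1&-e_4/e_3\end{pmatrix}.
\end{align*}
The coefficients of $f_1$ in $\wt\dd_\Gamma x$, $\wt\dd_\Gamma y$ and $\wt\dd_\Gamma z$ are therefore
$$-\frac{e_4}{e_1e_3},\qquad-\frac1{e_1^2},\qquad\frac{e_6}{e_1e_2}-\frac{e_4e_6}{e_1^2e_5}.$$
They agree, including signs, with the values found there.

\subsection{A tine switch} Suppose that $\Gamma'$ is obtained by exchanging the adjacent tines $j$ and $j+1$, so that $\alpha'_j\simeq m_{j+1}\alpha_j$ and the other paths $\alpha_i$ keep their classes. Then $\xi_j=m_{j+1}$, the other $\xi_i$ are trivial, and $\ell'_j=m_{j+1}\ell_j$. Formula \eqref{eq:K} becomes
$$K=D(m_{j+1})D(m_j)\rho(\ell_j)=\rho(\alpha_{j+1})\,N\,\rho(\alpha_{j+1}^{-1}\alpha_j)\,N\,\rho(\beta_j)\;f_{j+1}f_j.$$
The matrix coefficient counts binary sequences along a path through both centers. This is the count used for Move V in \cite[Section 3]{CM}.

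\end{document}
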